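\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\sloppy

\title{A Zero-Error Coding Theorem for the R\'enyi--Lov\'asz Functions of Order Two and Above}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the minimum rate of zero-error source coding with side information when the encoder and the decoder share an entangled state of unrestricted dimension. More generally, for each $0<\beta\leq 1$, we determine the rate for states whose R\'enyi entropy of entanglement of order $\beta$ is finite. For disjunctive powers of a graph the rate is $\log\Sigma_\beta$, where $\Sigma_\beta$ is the R\'enyi--Lov\'asz function of order $1+1/\beta$ and $\Sigma_1$ is the no-signalling simulation cost of Duan and Winter. We also prove that these functions and the projective rank belong to the entanglement-assisted asymptotic spectrum of graphs, which was previously known only up to order two. For every $\beta$, there are graphs on which the rate is strictly smaller than any rate achievable with finite-dimensional entanglement.
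\end{abstract}

\section{Introduction}

A basic problem of zero-error information theory is to describe a source symbol to a receiver who already has some information about it. Witsenhausen \cite{witsenhausen} showed that this amounts to colouring a graph. When many symbols are described together, and each of them must be recovered whenever its own side information is valid, the graph to be coloured is a disjunctive power \cite{alon-orlitsky}. The optimal rate is then the logarithm of the fractional chromatic number \cite{lovasz-1975}.

Much less is known when the two parties share entanglement. Bri\"et \emph{et al.} \cite{briet} showed that entanglement can reduce the rate. They bounded the rate from below by means of the Lov\'asz function \cite{lovasz-1979}, and from above by means of the orthogonal rank; see also \cite{cubitt}, \cite{lalonde}. These bounds do not match in general.

Better lower bounds come from information radii. The Lov\'asz function is a radius of order zero \cite{dalai-2013}, and Duan and Winter \cite{duan-winter} introduced two related quantities, a minimal Holevo capacity and a no-signalling simulation cost $\Sigma$. Recently, Mghirbi and Douglas \cite{md} placed all three in one family $\vartheta_\alpha$, at the orders $0$, $1$ and $2$. They proved that, for $0\leq\alpha\leq 2$, the function $\vartheta_\alpha$ lies in the entanglement-assisted spectrum of Li and Zuiddam \cite{li-zuiddam}. Their argument uses data processing, which fails for $\alpha>2$, and they left those orders open. Whether the projective rank lies in this spectrum is also left open in \cite{li-zuiddam} and \cite{md}.

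In this paper we show that the orders $\alpha\geq 2$ give the exact rates of the source coding problem. The order is fixed by how fast the Schmidt coefficients of the shared state are required to decay, and order two corresponds to no requirement at all. We also answer both questions on the spectrum in the affirmative. Our codes use infinite-dimensional states. For finite-dimensional states, which is the model of \cite{briet}, we prove only an improved lower bound.

\section{Basic notions}

\subsection{Source coding with entanglement}
All graphs are finite and simple. Two source symbols are adjacent in $G$ if they are compatible with the same side information, so that the message has to tell them apart. In the disjunctive product $G\vee H$, two pairs are adjacent if they are adjacent in at least one coordinate. In the strong product $G\boxtimes H$, two distinct pairs are adjacent if they are equal or adjacent in each coordinate. Our graphs are the complements of the confusability graphs of \cite{duan-winter}, \cite{md}, \cite{li-zuiddam}.

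Suppose that the parties share a pure state whose marginal at the decoder is $\rho$. On input $x$, the encoder measures its half and sends the outcome $c\in\{1,\ldots,m\}$. This leaves the decoder with an unnormalized state $\rho_x^c$, and every decomposition of $\rho$ into positive operators can be obtained in this way. Decoding is free of errors when adjacent symbols give orthogonal states. Following \cite{briet}, an \emph{entangled colouring} with $m$ colours thus consists of positive operators $\rho\neq 0$ and $\rho_x^c$ such that
\begin{equation}
\sum_{c=1}^m\rho_x^c=\rho,\qquad \rho_x^c\rho_y^c=0\quad\mbox{if } xy\in E(G).
\label{eq:colouring}
\end{equation}
The normalization of $\rho$ plays no role.

Let $\chi_*(G)$ be the smallest $m$ for which \eqref{eq:colouring} has a solution in finite dimension. For $0<\beta\leq 1$, let $\chi_\beta(G)$ be the smallest $m$ for which it has a solution on a separable Hilbert space with
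\begin{equation}
\Tr\rho^\beta<\infty.
\end{equation}
For $\beta=1$ this allows every state. For $\beta<1$ it asks that the R\'enyi entropy of entanglement of order $\beta$ be finite. Clearly $\chi_\beta\leq\chi_*$.

Tensor products of colourings give $\chi_\beta(G\vee H)\leq\chi_\beta(G)\chi_\beta(H)$. Also, if the vertices are partitioned into sets inducing the graphs $G_1,\ldots,G_p$, then
\begin{equation}
\chi_\beta(G)\leq\sum_{i}\chi_\beta(G_i).
\label{eq:partition}
\end{equation}
To see this, share the tensor product of the $p$ states, and let the vertices of $G_i$ measure the $i$-th factor, using a separate set of colours for each $i$.

\subsection{Representations and R\'enyi radii}
We identify a subspace with its orthogonal projection. A \emph{representation} of $G$ is a family of nonzero subspaces $Q_x\subseteq\C^d$ that are orthogonal for adjacent vertices. The \emph{projective rank} $\xi_f(G)$ is the infimum of $d/\min_x\dim Q_x$ over all representations \cite{mancinska-roberson}.

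For $\alpha>1$, the Petz--R\'enyi divergence is $D_\alpha(\rho\|\sigma)=\frac{1}{\alpha-1}\log\Tr\rho^\alpha\sigma^{1-\alpha}$. As in \cite{md}, but without restricting the order, define
\begin{equation}
\log\vartheta_\alpha(G)=\inf\max_x D_\alpha(\rho_x\|\sigma).
\label{eq:radius}
\end{equation}
The infimum is over finite-dimensional states $\rho_x$ whose supports form a representation, and over states $\sigma>0$.

Given a matrix $T>0$ and a subspace $Q$, set $T_Q=(QT^{-1}Q)^{-1}$, where the inverse is taken on $Q$ and extended by zero. This is the shorted operator of \cite{anderson}. We need three of its properties. First, if $S\geq 0$ has range in $Q$, then
\begin{equation}
S\leq T\iff S\leq T_Q,
\label{eq:short}
\end{equation}
since both statements are equivalent to $S^{1/2}T^{-1}S^{1/2}\leq I$. In particular, $T_Q\leq T$.

Second, if the subspaces $Q_i$ are mutually orthogonal and $\beta>0$, then
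\begin{equation}
\sum_i\Tr T_{Q_i}^\beta\leq\Tr T^\beta.
\label{eq:pinch}
\end{equation}
Indeed, a unit eigenvector $v\in Q_i$ of $T_{Q_i}^\beta$ has eigenvalue $\bra{v}T^{-1}\ket{v}^{-\beta}$. This is at most $\bra{v}T^\beta\ket{v}$ by Jensen's inequality, and we sum over an orthonormal family of such vectors.

Third, let $\alpha=1+1/\beta$ and suppose that $\sigma=T^\beta$ is a state. Then, over the states $\rho$ supported in $Q$,
\begin{equation}
\min_\rho D_\alpha(\rho\|\sigma)=-\log\Tr T_Q^\beta.
\label{eq:proj}
\end{equation}
This is the projection formula of \cite{md}, and it holds at every order $\alpha>1$. Let $b_i$ be the eigenvalues of $B=Q\sigma^{1-\alpha}Q=QT^{-1}Q$ on $Q$, and let $p_i$ be the diagonal entries of $\rho$ in the corresponding eigenbasis. The inequalities of Jensen and H\"older give
\begin{equation*}
\Tr\rho^\alpha B\geq\sum_ip_i^\alpha b_i\geq\Big(\sum_i b_i^{-\beta}\Big)^{-1/\beta},
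\end{equation*}
with equality when $\rho$ is proportional to $B^{-\beta}$.

\section{A coding theorem}
Fix $0<\beta\leq 1$. A \emph{dominated representation} of $G$ consists of a matrix $T>0$ and nonzero matrices $0\leq S_x\leq T$ such that $S_xS_y=0$ for all $xy\in E(G)$. Define
\begin{equation}
\Sigma_\beta(G)=\inf\frac{\Tr T^\beta}{\min_x\Tr S_x^\beta},
\label{eq:sigma}
\end{equation}
where the infimum is over all dominated representations. We call the ratio in \eqref{eq:sigma} their \emph{value}. It does not change when $T$ and the $S_x$ are multiplied by a common scalar.

The function $X\mapsto\Tr X^\beta$ is monotone. By \eqref{eq:short}, the best choice of $S_x$ with range in $Q_x$ is therefore $T_{Q_x}$, and \eqref{eq:proj} gives
\begin{equation}
\Sigma_\beta(G)=\vartheta_{1+1/\beta}(G).
\end{equation}
For $\beta=1$, definition \eqref{eq:sigma} is that of the simulation cost $\Sigma$ of \cite{duan-winter}. Our main result is the following.

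\begin{theorem}
\label{th:coding}
For every graph $G$ and every $0<\beta\leq 1$, we have $\chi_\beta(G)\geq\Sigma_\beta(G)$ and
\begin{equation}
\lim_{n\to\infty}\frac1n\log\chi_\beta(G^{\vee n})=\log\Sigma_\beta(G).
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:wits}
The corresponding Witsenhausen rate satisfies
\begin{equation}
\lim_{n\to\infty}\frac1n\log\chi_\beta(G^{\boxtimes n})=\lim_{n\to\infty}\frac1n\log\Sigma_\beta(G^{\boxtimes n}).
\end{equation}
\end{corollary}

The construction of the codes is contained in the next lemma, which we prove after the theorem.

\begin{lemma}
\label{lem:code}
Let $G$ have $N\geq 2$ vertices and a representation by projections $R_x$ of the same rank $r$ on $\C^d$. Suppose that some $T>0$ satisfies $R_x\leq T$ for all $x$ and $\Tr T^\beta\leq\Lambda r$. Then
\begin{equation}
\chi_\beta(G)\leq C_\beta\,\Lambda\ln^2(Nd),
\end{equation}
where $C_\beta$ depends only on $\beta$.
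\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:coding} and Corollary \ref{cor:wits}]
We start with the converse. Given a solution of \eqref{eq:colouring} with $\Tr\rho^\beta<\infty$, consider the operators $\bigoplus_c\rho_x^c\leq I_m\otimes\rho$. They are orthogonal for adjacent vertices. For positive compact operators and $0<\beta\leq1$, one has $\Tr(A+B)^\beta\leq\Tr A^\beta+\Tr B^\beta$ \cite{mccarthy}. Hence
\begin{equation*}
\Tr\Big(\bigoplus_c\rho_x^c\Big)^\beta\geq\Tr\rho^\beta.
\end{equation*}
Given $0<\delta<1$, keep finitely many terms of the spectral decomposition of $\bigoplus_c\rho_x^c$, so as to obtain $S_x$ with $\Tr S_x^\beta\geq(1-\delta)\Tr\rho^\beta$. Let $T$ be the compression of $I_m\otimes\rho$ to the span of the ranges of all the $S_x$. On this finite-dimensional space we have $T\geq S_x$ for all $x$, and so $T>0$. The min-max principle gives $\Tr T^\beta\leq m\Tr\rho^\beta$. Letting $\delta\to0$, we find $\Sigma_\beta(G)\leq\chi_\beta(G)$.

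Next, we check that
\begin{equation}
\Sigma_\beta(G\vee H)=\Sigma_\beta(G)\Sigma_\beta(H),
\label{eq:mult}
\end{equation}
by the nesting argument of \cite{md}. Tensor products give one inequality. For the other, take a dominated representation of $G\vee H$, scaled so that $\min\Tr S_{(x,y)}^\beta=1$. Let $Q_x$ be the span of the ranges of the $S_{(x,y)}$, $y\in V(H)$. By \eqref{eq:short}, these matrices and $T_{Q_x}$ form a dominated representation of $H$ on $Q_x$, so that $\Tr T_{Q_x}^\beta\geq\Sigma_\beta(H)$. In turn, $T$ and the matrices $T_{Q_x}$ form a dominated representation of $G$. Hence $\Tr T^\beta\geq\Sigma_\beta(G)\Sigma_\beta(H)$, which proves \eqref{eq:mult}. It follows that $\chi_\beta(G^{\vee n})\geq\Sigma_\beta(G)^n$.

For the direct part, let $G$ have $N$ vertices. Fix a dominated representation on $\C^d$ with $\min_x\Tr S_x^\beta=1$ and value $V=\Tr T^\beta$. Let $\nu$ be the total number of distinct nonzero eigenvalues of the $S_x$. As the word $\mathbf{x}$ varies, the nonzero eigenvalues of $S_{\mathbf{x}}=S_{x_1}\otimes\cdots\otimes S_{x_n}$ take at most $p=(n+1)^\nu$ values. Since $\Tr S_{\mathbf{x}}^\beta\geq 1$, each $S_{\mathbf{x}}$ has an eigenvalue $\mu>0$ of multiplicity at least
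\begin{equation*}
r_\mu=\lceil 1/(p\mu^\beta)\rceil.
\end{equation*}
Choose one such $\mu$ for each word, and a projection $R_{\mathbf{x}}$ of rank $r_\mu$ within its eigenspace. Then
\begin{equation*}
R_{\mathbf{x}}\leq T^{\otimes n}/\mu,\qquad \Tr(T^{\otimes n}/\mu)^\beta\leq pV^n r_\mu.
\end{equation*}
Thus Lemma \ref{lem:code} applies, with $\Lambda=pV^n$, to each class of words having the same $\mu$; a class with one word needs one colour. By \eqref{eq:partition}, $\chi_\beta(G^{\vee n})$ is at most $V^n$ times a polynomial in $n$. Since $V$ can be arbitrarily close to $\Sigma_\beta(G)$, the theorem follows.

For the corollary, note that a strong product is a subgraph of the corresponding disjunctive product. Both sequences are therefore submultiplicative, and both limits exist. One inequality is $\chi_\beta\geq\Sigma_\beta$. For the other, apply the theorem to $G^{\boxtimes k}$, use $G^{\boxtimes kn}\subseteq(G^{\boxtimes k})^{\vee n}$, and let $k\to\infty$.
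\end{IEEEproof}

The proof of the lemma first builds a protocol that may abort, using random unitaries as in remote state preparation \cite{bennett}. The aborted part is then cancelled exactly against a further level of the shared state. What is aborted at that level is cancelled against the next one, and so on, in the spirit of the Hilbert hotel strategies of \cite{mancinska-vidick}. The condition $\Tr\rho^\beta<\infty$ becomes the convergence of a geometric series.

\begin{IEEEproof}[Proof of Lemma \ref{lem:code}]
Since $R_x\leq T$, we have $\Lambda\geq1$. We may assume that $\Lambda\leq N$ and that $G$ has an edge, as otherwise a classical colouring suffices. Set
\begin{equation*}
\varepsilon=\frac{1-(29/32)^\beta}{4},\qquad D=\left\lceil\frac{\Lambda r}{\varepsilon}\right\rceil,\qquad t=\frac rD,
\end{equation*}
so that $1/t\leq2\Lambda/\varepsilon$.

\emph{Step 1: flattening $T$.}
List the eigenvalues of $T$ in decreasing order and group them into blocks $0,1,\ldots,k$ of size $D$. Complete the last block with new dimensions, on which $T$ and the $R_x$ vanish. The space is now $\C^D\otimes\C^{k+1}$, of dimension $d_1\leq d+D$. Let $\Pi_j$ be the projection on block $j$. For $j\geq1$, let $a_j>0$ be the largest eigenvalue in block $j$. It is at most every eigenvalue in block $j-1$, and hence
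\begin{equation}
\sum_{j\geq1}a_j^\beta\leq\frac{\Tr T^\beta}{D}\leq\varepsilon.
\label{eq:light}
\end{equation}
Put $a=\diag(1,a_1,\ldots,a_k)$ and $\rho_1=I_D\otimes a$. With $\Pi_0^\perp=I-\Pi_0$, we have
\begin{equation*}
R_x\leq2\Pi_0R_x\Pi_0+2\Pi_0^\perp R_x\Pi_0^\perp\leq2\rho_1.
\end{equation*}
Moreover, $\Pi_0^\perp R_x\Pi_0^\perp$ has rank at most $r$ and, by \eqref{eq:light}, norm at most $1/2$. Therefore $\Tr\Pi_0R_x\geq r/2$.

\emph{Step 2: a protocol that may abort.}
Let $U$ be a direct sum of independent Haar unitaries, one on each block. It commutes with $\rho_1$, so that
\begin{equation*}
X_x(U)=\tfrac12\rho_1^{-1/2}UR_xU^\dagger\rho_1^{-1/2}
\end{equation*}
satisfies $0\leq X_x(U)\leq I$ and $\Tr X_x(U)\leq r$. Its mean $\bar X_x$ is a scalar on each block and vanishes between different blocks. Hence
\begin{equation}
(t/4)\Pi_0\leq\bar X_x\leq tI.
\label{eq:mean}
\end{equation}
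We use the matrix Bernstein inequality \cite{tropp}. If $Y_i$ are independent Hermitian $d_1\times d_1$ matrices of mean zero, with $\|Y_i\|\leq1$ and $\|\sum_i\mathbb{E}Y_i^2\|\leq v$, then
\begin{equation*}
\Pr\Big[\Big\|\sum_iY_i\Big\|\geq u\Big]\leq2d_1\exp\Big(-\frac{u^2}{2v+2u/3}\Big).
\end{equation*}
Take $K=\lceil600\ln(2Nd_1)/t\rceil$ independent samples $U_i$, and put $Y_i=X_x(U_i)-\bar X_x$, $v=Kt$ and $u=Kt/16$. A union bound over $x$ shows that the $U_i$ can be fixed so that
\begin{equation}
\Big\|\frac1K\sum_iX_x(U_i)-\bar X_x\Big\|\leq\frac{t}{16}\quad\mbox{for all }x.
\label{eq:conc}
\end{equation}
Define $L_x^i=U_iR_xU_i^\dagger/(4Kt)$. Then $L_x^iL_y^i=0$ on edges, and the remainder is
\begin{equation*}
\Delta_x=\rho_1-\sum_iL_x^i=\rho_1^{1/2}\Big(I-\frac{1}{2Kt}\sum_iX_x(U_i)\Big)\rho_1^{1/2}.
\end{equation*}
By \eqref{eq:mean} and \eqref{eq:conc}, the middle factor lies between $0$ and $\frac{33}{32}I-\frac18\Pi_0$. Thus $0\leq\Delta_x\leq I_D\otimes q$, where $q=\diag(29/32,2a_1,\ldots,2a_k)$. By \eqref{eq:light} and the choice of $\varepsilon$, we have $\Tr q^\beta\leq1-2\varepsilon$.

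Now make $s=\lceil2\ln N/\varepsilon\rceil$ attempts, on separate copies of $\rho_1$. This gives the $sK$ operators
\begin{equation*}
M_x^{(j,i)}=\Delta_x^{\otimes(j-1)}\otimes L_x^i\otimes\rho_1^{\otimes(s-j)},
\end{equation*}
which are again orthogonal on edges. Reorder the factors so that the space is $\C^{D^s}\otimes\mathcal{A}$, with $\mathcal{A}=(\C^{k+1})^{\otimes s}$. Write $\hat a=a^{\otimes s}$, $\hat q=q^{\otimes s}$ and $F_x=\Delta_x^{\otimes s}$. Then
\begin{equation}
\sum_cM_x^c=I\otimes\hat a-F_x,\qquad 0\leq F_x\leq I\otimes\hat q,
\label{eq:partial}
\end{equation}
and $\Tr\hat q^\beta\leq N^{-4}$. There is a unit vector $\ket{0}\in\mathcal{A}$ with $\hat a\ket0=\ket0$.

\emph{Step 3: the shared state.}
Let $\C^E$ have an orthonormal basis $\ket f$ indexed by the edges of $G$, and define
\begin{equation*}
\mathcal{F}=\bigoplus_{i\geq0}(\C^E\otimes\mathcal{A})^{\otimes i},\qquad
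\tau=\bigoplus_{i\geq0}(NI_E\otimes\hat q)^{\otimes i}.
\end{equation*}
We call the index $i$ the \emph{level}. On $\C^{D^s}\otimes\mathcal{A}\otimes\mathcal{F}$, let
\begin{equation*}
\rho=I\otimes\hat a\otimes\tau.
\end{equation*}
Since $\Tr(NI_E\otimes\hat q)^\beta\leq N^{3}N^{-4}<1$, we have $\Tr\rho^\beta<\infty$.

For an edge $f$, let $\Gamma_f$ project on the tensors of $\mathcal{F}$ of positive level whose first edge label is $f$. Let $J_f$ be the isometry
\begin{equation*}
J_f(u\otimes v\otimes w)=u\otimes\ket0\otimes(\ket f\otimes v\otimes w).
\end{equation*}
It raises the level by one, and $J_f^\dagger J_g=0$ for $f\neq g$. We have $\rho J_f=NJ_f(I\otimes\hat q\otimes\tau)$, and the projections $J_fJ_f^\dagger\leq\Gamma_f$ commute with $\rho$. Hence
\begin{equation}
NJ_f(I\otimes\hat q\otimes\tau)J_f^\dagger\leq\rho\,\Gamma_f.
\label{eq:host}
\end{equation}

\emph{Step 4: removing the abort.}
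We decompose $\rho$ using three groups of colours. Put $\Gamma_x=\sum_{f\ni x}\Gamma_f$. The first group consists of the $sK$ operators
\begin{equation}
(M_x^c\otimes\tau)(I-\Gamma_x),
\label{eq:group1}
\end{equation}
which are positive and orthogonal on edges. Let $\Omega_0$ and $\Omega_1$ project on the even and on the odd levels, and set
\begin{equation*}
A_{x,p}=\big((F_x\otimes\tau)(I-\Gamma_x)\Omega_p\big)^{1/2},\qquad p=0,1.
\end{equation*}
By \eqref{eq:partial}, the first group sums to $\rho-\rho\,\Gamma_x-\sum_pA_{x,p}^2$, and
\begin{equation}
\sum_pA_{x,p}^2\leq I\otimes\hat q\otimes\tau.
\label{eq:Abound}
\end{equation}

Give the vertices distinct binary labels of length $b=\lceil\log_2N\rceil$, and let $x[j]$ denote the $j$-th bit of $x$. For an edge $f$, let $j(f)$ be the first position in which the labels of its ends differ. Let $\omega$ be a primitive $(b+1)$-th root of unity. For $0\leq l\leq b$, define
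\begin{align*}
B_{x,p,j}&=(-1)^{x[j]}\sum_{f\ni x,\ j(f)=j}J_fA_{x,p},\\
W_{x,p,l}&=\frac{1}{\sqrt{b+1}}\Big(A_{x,p}+\sum_{j=1}^b\omega^{lj}B_{x,p,j}\Big).
\end{align*}
The second group consists of the $2(b+1)$ operators $W_{x,p,l}W_{x,p,l}^\dagger$.

Let $f=xy$ be an edge, and expand $W_{x,p,l}^\dagger W_{y,p,l}$. The terms with one factor $A$ and one factor $B$ vanish, because the two ranges lie in levels of opposite parity. The only edge containing both $x$ and $y$ is $f$. Therefore $B_{x,p,j}^\dagger B_{y,p,j'}=0$ unless $j=j'=j(f)$, in which case it equals $-A_{x,p}A_{y,p}$. This cancels the remaining term $A_{x,p}A_{y,p}$. So $W_{x,p,l}^\dagger W_{y,p,l}=0$, and the second group is orthogonal on edges. Summing over $l$ removes the cross terms, and we get
\begin{equation}
\sum_{p,l}W_{x,p,l}W_{x,p,l}^\dagger=\sum_pA_{x,p}^2+Z_x^0+Z_x^1,
\label{eq:group2}
\end{equation}
where $Z_x^z=\sum_p\sum_{j:\,x[j]=z}B_{x,p,j}B_{x,p,j}^\dagger$.

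For $z=0,1$, let $E_x^z$ be the set of edges $f\ni x$ with $x[j(f)]=z$, and put $\Gamma_x^z=\sum_{f\in E_x^z}\Gamma_f$. Any $h$ operators $Y_f$ satisfy $(\sum Y_f)(\sum Y_f)^\dagger\leq h\sum Y_fY_f^\dagger$. Using this with $h\leq N$, and then \eqref{eq:Abound} and \eqref{eq:host}, we obtain
\begin{equation*}
Z_x^z\leq N\sum_{f\in E_x^z}J_f\Big(\sum_pA_{x,p}^2\Big)J_f^\dagger\leq\rho\,\Gamma_x^z.
\end{equation*}
The third group consists of the two positive operators
\begin{equation}
\rho\,\Gamma_x^z-Z_x^z,\qquad z=0,1.
\label{eq:group3}
\end{equation}
They are supported in $\Gamma_x^z$. The two ends of an edge $f$ have opposite bits in position $j(f)$, so $E_x^z$ and $E_y^z$ are disjoint for $x\neq y$. Hence this group is also orthogonal on edges.

Adding \eqref{eq:group1}, \eqref{eq:group2} and \eqref{eq:group3} gives exactly $\rho$. We have found an entangled colouring with $sK+2b+4$ colours. Since $1/t\leq2\Lambda/\varepsilon$ and $d_1\leq d+2Nd/\varepsilon$, this number is at most $C_\beta\Lambda\ln^2(Nd)$.
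\end{IEEEproof}

\section{Connections with other results in zero-error theory}

We first comment on the case $\beta=1$. Duan and Winter introduced $\Sigma$ as the cost of simulating a classical-quantum channel with no-signalling assistance. Theorem \ref{th:coding} shows that, for source coding, the same rate is attained with entanglement alone and with no probability of error or abort. At the other end of the range, the choice $T=I$ and $S_x=Q_x$ gives $\Sigma_\beta\leq\xi_f$ for all $\beta$. Indeed, $\xi_f$ is what \eqref{eq:sigma} becomes at $\beta=0$, if $\Tr X^0$ is read as the rank of $X$.

We now turn to the asymptotic spectrum. There is an \emph{entangled homomorphism} $G\to_*H$ if there are positive semidefinite matrices $\rho\neq0$ and $\rho_x^h$ such that $\sum_{h\in V(H)}\rho_x^h=\rho$ for all $x$, and $\rho_x^h\rho_y^{h'}=0$ whenever $xy\in E(G)$ and $hh'\notin E(H)$ \cite{cubitt}. The last condition includes the case $h=h'$. In our convention, the entanglement-assisted spectrum of \cite{li-zuiddam} consists of the graph parameters that equal $1$ on a single vertex, are additive under joins, are multiplicative under disjunctive products, and are monotone under $\to_*$.

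\begin{theorem}
\label{th:spectrum}
The function $\vartheta_\alpha$ belongs to the entanglement-assisted spectrum for every $\alpha>2$, and so does $\xi_f$.
\end{theorem}

\begin{IEEEproof}
Let $\beta=1/(\alpha-1)$. The normalization is immediate, and multiplicativity is \eqref{eq:mult}. For a join, scale two dominated representations so that $\min_x\Tr S_x^\beta=1$ in both. Their direct sum gives one inequality. For the other, take a dominated representation of the join with the same scaling. The ranges belonging to the two graphs span orthogonal subspaces $Q$ and $Q'$. By \eqref{eq:short}, the matrices $T_Q$ and $T_{Q'}$ dominate representations of the two graphs, and \eqref{eq:pinch} concludes.

In place of data processing we use the inequality
\begin{equation}
\Tr\Big(\sum_hA_h\otimes S_h\Big)^\beta\geq\Tr\Big(\sum_hA_h\Big)^\beta\min_h\Tr S_h^\beta,
\label{eq:king}
\end{equation}
valid for positive semidefinite $A_h$ and $S_h$. It follows from King's argument for entanglement-breaking channels \cite{king}, applied to exponents below one. Let $R$ be the block row with entries $A_h^{1/2}$, and put $C=R^\dagger R\otimes I$ and $Y=\bigoplus_hI\otimes S_h$. The matrix on the left of \eqref{eq:king} is $(R\otimes I)Y(R\otimes I)^\dagger$, which has the same nonzero eigenvalues as $Y^{1/2}CY^{1/2}$. For $0<\beta\leq1$, the Araki--Lieb--Thirring inequality \cite{araki} states that
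\begin{equation*}
\Tr(Y^{1/2}CY^{1/2})^\beta\geq\Tr C^\beta Y^\beta.
\end{equation*}
The right side equals $\sum_hc_h\Tr S_h^\beta$, where $c_h\geq0$ is the trace of the $h$-th diagonal block of $(R^\dagger R)^\beta$. Since $\sum_hc_h=\Tr(RR^\dagger)^\beta$ and $RR^\dagger=\sum_hA_h$, this proves \eqref{eq:king}.

Suppose now that $G\to_*H$. By restricting to the support of $\rho$, we may assume that $\rho>0$. Given a dominated representation $(T,S_h)$ of $H$, put
\begin{equation}
T'=\rho\otimes T,\qquad S'_x=\sum_h\rho_x^h\otimes S_h\leq T'.
\label{eq:pull}
\end{equation}
If $xy\in E(G)$, every term of $S'_xS'_y$ vanishes, in the second factor when $hh'\in E(H)$ and in the first factor otherwise. By \eqref{eq:king}, the value of $(T',S'_x)$ is at most that of $(T,S_h)$. Hence $\Sigma_\beta(G)\leq\Sigma_\beta(H)$.

For $\xi_f$, all the properties except monotonicity are in \cite{li-zuiddam}. Apply \eqref{eq:pull} to $T=I_d$ and $S_h=Q_h$, and let $\beta\to0$ in \eqref{eq:king}. This gives $\rank S'_x\geq\rank\rho\cdot\min_h\dim Q_h$, in a space of dimension $d\rank\rho$. Hence $\xi_f(G)\leq\xi_f(H)$.
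\end{IEEEproof}

In terms of the radius \eqref{eq:radius}, the new centre is proportional to $\rho^\beta\otimes\sigma$, whereas data processing would use $\rho\otimes\sigma$. Taking $H$ complete in Theorem \ref{th:spectrum} gives $\chi_*\geq\xi_f$. Thus the rate for disjunctive powers with finite-dimensional entanglement is at least $\log\xi_f(G)$.

It is proved in \cite{md} that $\Sigma_1<\xi_f$ on a graph built from the magic square of Mermin and Peres \cite{mermin}, \cite{peres}. That proof tilts the centre slightly and uses the rigidity of the square. We adapt both ideas to show that the rate keeps changing as $\beta$ decreases.

\begin{theorem}
\label{th:strict}
For every $0<\beta\leq1$ there is a graph $G$ such that, for all sufficiently small $\gamma>0$,
\begin{equation}
\Sigma_\beta(G)<\Sigma_\gamma(G)\leq\xi_f(G).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Consider the six lines, that is, the rows and columns, of a $3\times3$ array. Give the last column the sign $-1$ and the other lines the sign $+1$. Let $G_0$ have the 24 vertices $(\ell,a)$, where $\ell$ is a line and $a$ assigns values $\pm1$ to its cells, with product equal to the sign of $\ell$. Two vertices are adjacent if they disagree on a common cell. Fix a vertex $x_0$, and let $\tr$ denote the normalized trace.

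\emph{Step 1: rigidity.}
Suppose that the projections $P_x$ satisfy $\|P_xP_y\|\leq\delta$ on the edges of $G_0$, and that $\Pi_\ell=\sum_aP_{(\ell,a)}$ has $\tr\Pi_\ell\geq1-\delta$ for every line. We claim that, with an absolute constant,
\begin{equation}
\tr P_{x_0}\leq1/4+O(\delta).
\label{eq:rigid}
\end{equation}
Write $X\approx Y$ if $\tr|X-Y|=O(\delta)$. This relation is preserved under multiplication by matrices of bounded norm. We have $\|\Pi_\ell^2-\Pi_\ell\|\leq12\delta$, and $|1-\lambda|\leq1-\lambda+2|\lambda^2-\lambda|$ for $\lambda\geq0$. Hence $\Pi_\ell\approx I$.

For a cell $c$ of $\ell$, put $A_{\ell,c}=\sum_aa_cP_{(\ell,a)}$. If $c$ also lies on $\ell'$, then $A_{\ell,c}\Pi_{\ell'}\approx\Pi_\ell A_{\ell',c}$, since only products over adjacent vertices remain in the difference. Thus $A_{\ell,c}\approx A_{\ell',c}$, and we denote either matrix by $A_c$. We have $A_c^2\approx I$. Also, for two cells of a line, the product of their matrices is $\approx$ the matrix of the third cell times the sign of the line.

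Express $A_{33}$ through the four upper left cells, once by way of its column and once by way of its row. Since the six signs have product $-1$, we find
\begin{equation*}
A_{11}A_{12}A_{21}A_{22}\approx-A_{11}A_{21}A_{12}A_{22},
\end{equation*}
and so $A_{12}A_{21}\approx-A_{21}A_{12}$. The same argument applies to any two cells $c,c'$ with no common line. Then $A_{c'}A_cA_{c'}\approx-A_c$, and taking traces gives $\tr A_c=O(\delta)$. Finally, for $x_0=(\ell,a)$ we have $4P_{x_0}=\Pi_\ell+\sum_ca_cA_{\ell,c}$, which proves \eqref{eq:rigid}.

\emph{Step 2: from dominated representations to projections.}
Let $(T,S_x)$ be a dominated representation of $G_0$ with $\Tr T^\gamma=1$, and let $0<\eta<1/2$. We claim that there are projections with
\begin{equation}
\|P_xP_y\|\leq2\eta\ \mbox{ on edges},\qquad\tr P_x\geq\eta^\gamma\Tr S_x^\gamma-\eta.
\label{eq:layers}
\end{equation}
For $u>0$ and $\mu=u^{1/\gamma}$, let $R_x(u)$ be the spectral projection of $S_x$ on $(\mu,\infty)$, and let $\Pi(u)$ be that of $T$ on $(\eta\mu,\infty)$. Since $R_x(u)\leq T/\mu$, a unit vector in $R_x(u)$ has a component of squared norm at most $\eta$ outside $\Pi(u)$. Let $P_x(u)\subseteq\Pi(u)$ be the image of $R_x(u)$ under $\Pi(u)$. It has the same dimension as $R_x(u)$, and on edges $\|P_x(u)P_y(u)\|\leq\eta/(1-\eta)$. Moreover,
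\begin{equation*}
\int_0^\infty\!\rank P_x(u)\,du=\Tr S_x^\gamma,\quad\int_0^\infty\!\rank\Pi(u)\,du=\eta^{-\gamma}.
\end{equation*}
These projections are constant on finitely many intervals of $u$, and vanish for large $u$. Take the direct sum of the spaces $\Pi(u)$, with multiplicities nearly proportional to the lengths of the intervals. This gives \eqref{eq:layers}.

\emph{Step 3: the graph.}
The magic square gives a representation of $G_0$ by unit vectors $v_x\in\C^4$, in which each line is an orthonormal basis. For small $\epsilon>0$, put
\begin{equation*}
X=\ket{v_{x_0}}\bra{v_{x_0}}-I/4,\qquad T=(I/4+\epsilon X)^{1/\beta},
\end{equation*}
and let $S_x$ be $T$ shorted to the span of $v_x$. Then $\Tr T^\beta=1$ and
\begin{equation*}
w_x=\Tr S_x^\beta=\bra{v_x}T^{-1}\ket{v_x}^{-\beta}=\tfrac14+\epsilon\bra{v_x}X\ket{v_x}+O(\epsilon^2).
\end{equation*}
Here and below the implied constants depend only on $\beta$. The weights $w_x$ sum to $1+O(\epsilon^2)$ on each line, and $w_{x_0}=1/4+3\epsilon/4+O(\epsilon^2)$.

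Let $K=\lceil\epsilon^{-2}\rceil$ and $k_x=\lfloor Kw_x\rfloor$. Obtain $G$ from $G_0$ by replacing each vertex $x$ with a clique of size $k_x$, two cliques being completely joined when their vertices are adjacent. Let $n=\prod_xk_x$, and split $\C^n$ into $k_x$ orthogonal subspaces of equal dimension. Tensoring these with $S_x$, and $I_n$ with $T$, gives $\Sigma_\beta(G)\leq\max_xk_x/w_x\leq K$.

Take $\eta=\epsilon^2$, and take $\gamma$ so small that $\eta^\gamma\geq1-\eta$. Suppose that $\Sigma_\gamma(G)<K+1$. Choose a dominated representation of $G$ with $\Tr\tilde T^\gamma=1$ and value below $K+1$. Let $\tilde S_x$ be $\tilde T$ shorted to the span of the ranges belonging to the clique of $x$. This gives a dominated representation of $G_0$, and by \eqref{eq:short} and \eqref{eq:pinch},
\begin{equation*}
\Tr\tilde S_x^\gamma\geq k_x/(K+1)\geq w_x-2\epsilon^2.
\end{equation*}
Step 2 now yields projections with $\|P_xP_y\|\leq2\epsilon^2$ on edges and $\tr P_x\geq w_x-4\epsilon^2$. Step 1 applies with $\delta=O(\epsilon^2)$ and gives $3\epsilon/4\leq O(\epsilon^2)$, which is false for small $\epsilon$. Hence $\Sigma_\gamma(G)\geq K+1>\Sigma_\beta(G)$.
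\end{IEEEproof}

Theorem \ref{th:strict} shows that the orders above two contribute infinitely many distinct points to the spectrum. Together with Theorem \ref{th:coding}, it also has a meaning for coding. However fast a polynomial decay we impose on the Schmidt coefficients, there is a source for which such states achieve a strictly smaller rate than all finite-dimensional states.

We have not determined whether the functions $\Sigma_\beta$ are pairwise distinct, nor whether $\Sigma_\beta\to\xi_f$ as $\beta\to0$. We also note that all these functions dominate the Lov\'asz function, since $D_\alpha$ is nondecreasing in $\alpha$. They therefore give no new upper bound on the entanglement-assisted Shannon capacity, which was recently shown to fall below the Lov\'asz function on some graphs \cite{below-theta}.

\end{document}
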